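\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\BB{\mathbb{B}}
\newcommand\e{\varepsilon}
\newcommand\dt{\delta}
\newcommand\Om{\Omega}
\newcommand\im{\mathrm{Im}\,}
\newcommand\oh{\mathrm{O}}
\newcommand\nch{n_{\mathrm{ch}}}
\newcommand\nan{n_{\mathrm{an}}}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}
\newcommand\itm[1]{\smallskip\par\noindent(#1)\ \ }

\begin{document}
\title{Product formulas and the cost of precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product formula approximates $e^{-it(A+B)}$ by a product of exponentials of $A$ and of $B$. We determine how many factors are needed to reach precision $\e$ for all nearest neighbour Hamiltonians $A$ and $B$ on $N$ qubits. In a wide range of the parameters the answer is $t\,\log^{2+o(1)}(N/\e)$. The lower bound assumes nothing about the order of the formula or the size of its real coefficients. We obtain the same exponent for splitting methods applied to analytic vector fields.
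\end{abstract}

\maketitle

\section{Introduction}
Product formulas, also called splitting methods, are a basic tool in geometric numerical integration and in quantum simulation. They replace the flow of a sum $A+B$ by a composition of flows of $A$ and of $B$. The result is automatically unitary, symplectic or volume preserving if the factors are. See \cite{BCM} for a survey.

Yoshida \cite{Yo} and Suzuki \cite{Su} constructed formulas of every order, with a number of factors that is exponential in the order. For summands of bounded norm, Berry, Ahokas, Cleve and Sanders \cite{BACS} deduced that $t\exp\bigl(\oh(\sqrt{\log(t/\e)})\bigr)$ factors give precision $\e$ at time~$t$. For lattice Hamiltonians on $N$ sites, Childs and Su \cite{CS} showed that $t\,(Nt/\e)^{o(1)}$ factors suffice. Haah, Hastings, Kothari and Low \cite{HHKL} had reached a polylogarithmic overhead with an algorithm that is not a product formula.

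Recently Murota, Dai and Koczor \cite{MDK} found product formulas with polylogarithmic overhead. If a local Hamiltonian is split into layers of terms with disjoint supports, they use
\[ \oh\bigl(t\,\log^2(Nt/\e)\,(\log\log(Nt/\e))^2\bigr) \]
factors. This raises the question whether the square of the logarithm is needed. There are two reasons for doubt. With ancilla qubits, lattice Hamiltonians can be simulated in depth $\oh(t\log(Nt/\e))$; see the comparison table in \cite{MDK}. Moreover, for summands of bounded norm and long times, the exponent $2$ is lowered in \cite{MDK} to~$4/3$.
\medskip

We answer this question for product formulas that are valid for arbitrary local summands. Our main result (Theorem~\ref{thm-main}) is that the exponent $2$ is both necessary and sufficient.

To state it, let $\nch(N,t,\e)$ be the least $n$ for which there are real numbers $\alpha_k,\beta_k$ such that
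\begin{equation}\label{eq-intro}
\bigl\| e^{-i\beta_nB}e^{-i\alpha_nA}\cdots e^{-i\beta_1B}e^{-i\alpha_1A}-e^{-it(A+B)}\bigr\|\leq\e
\end{equation}
for all nearest neighbour Hamiltonians $A$ and $B$ on a chain of $N$ qubits, with terms of norm at most~$1$. Let $\e\leq1$ and put $K=\log(N/\e)$. For large $K$, for $N\geq K$ and for $1\leq t\leq N/\e$ we prove
\begin{equation}\label{eq-intro2}
c\,\frac{t\,K^2}{(\log K)^2}\;\leq\;\nch(N,t,\e)\;\leq\;C\,t\,K^2(\log K)^2 .
\end{equation}
So even at a fixed precision, each unit of time costs $(\log N)^{2+o(1)}$ exponentials. There is a parallel statement for analytic vector fields, with $K=\log(1/\e)$.

The lower bound is the main contribution. A formula that satisfies \eqref{eq-intro} need not satisfy any order condition exactly, and its coefficients may be very large or very small. We therefore work with an exponential sum in two variables, the \emph{defect} of the formula. A chain responds to a local perturbation at frequencies up to about $K/\log K$, with an amplitude that is still visible at the given precision. Hence the defect is small on a long range of frequencies. From its Laplace transform we build a Toeplitz determinant. This is a rational function of degree $\oh(n)$ that is extremely small on an interval, but not near~$0$, and so $n$ has to be large.

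For the upper bound we use the construction of \cite{MDK}. We give an analysis of it that works for holomorphic vector fields in any dimension, and hence for summands that are not layers.

In the lower bound \eqref{eq-intro2} one of the two summands is not a layer. If both are required to be layers we prove less: a bound $K^{2-o(1)}$ at $t=1$, for formulas in which the partial sums of the $\alpha_k$ stay bounded (Proposition~\ref{prop-layer}).
\medskip

Section~\ref{sect-prel} fixes the notation and recalls a lemma from \cite{MDK}. In Section~\ref{sect-def} we show that a small defect forces many factors, and in Section~\ref{sect-test} that accurate formulas have a small defect. Section~\ref{sect-mod} contains the construction. These results are combined in Section~\ref{sect-main}.

\section{Schemes and the lemma of Murota, Dai and Koczor}\label{sect-prel}

\rmrk{Notation}The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Implied constants are absolute as well. Matrices carry the operator norm.

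\rmrk{Schemes}A \emph{scheme} with $n\geq1$ \emph{stages} is a sequence $\sigma=(\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n)$ of real numbers. Its \emph{clocks} are
\[ a_k=\alpha_1+\cdots+\alpha_k,\qquad b_k=\beta_1+\cdots+\beta_k\qquad(0\leq k\leq n). \]
For Hermitian matrices $A$ and $B$ we denote the product in \eqref{eq-intro} by $U_\sigma(A,B)$. For vector fields $A$ and $B$ with flows $\varphi^A$ and $\varphi^B$ we put
\[ \Psi_\sigma=\varphi^B_{\beta_n}\circ\varphi^A_{\alpha_n}\circ\cdots\circ\varphi^B_{\beta_1}\circ\varphi^A_{\alpha_1}. \]
Coefficients may vanish, so every product of exponentials of $A$ and $B$ with real times has this form.

\rmrk{Chain Hamiltonians}A \emph{chain Hamiltonian} on $N$ qubits is a sum $\sum_{k=1}^{N-1}h_k$, where $h_k$ is Hermitian, acts on the qubits $k$ and $k+1$, and has norm at most~$1$. It is a \emph{layer} if the non-zero $h_k$ act on disjoint pairs. The number $\nch(N,t,\e)$ is the least number of stages of a scheme that satisfies \eqref{eq-intro} for all chain Hamiltonians $A$ and~$B$.

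\rmrk{Analytic vector fields}We give $\CC^d$ the maximum norm. A real vector field on $\RR^d$ is \emph{admissible} if it extends holomorphically to the tube $\|\im z\|<1$ and has norm at most $1$ there. We let $\nan(t,\e)$ be the least number of stages of a scheme such that
\begin{equation}\label{eq-an}
\|\Psi_\sigma(x)-\varphi^{A+B}_t(x)\|\leq\e
\end{equation}
for all $d$, all admissible $A$ and $B$ on $\RR^d$, and all $x\in\RR^d$.

\rmrk{Growth of polynomials}We use Bernstein's classical inequality in the following form. If $p$ is a complex polynomial of degree at most $g$, then
\begin{equation}\label{eq-bern}
|p(x)|\leq(2|x|)^g\max_{[-1,1]}|p|\qquad\text{for real $x$ with }|x|\geq1 .
\end{equation}

\rmrk{Polygon cancellation}The next identity is needed only for the upper bounds.

\begin{lem}\label{lem-poly}{\rm(Murota, Dai and Koczor \cite{MDK})}
Let $G(u)=1+\sum_{k\geq1}G_ku^k$ be a formal power series over an associative complex algebra, and let $q\geq2$. Then
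\[ \prod_{j=1}^{2q-1}G\Bigl(u\sin^2\frac{\pi j}{2q}\Bigr)^{(-1)^{j+1}}=1+\oh(u^q). \]
\end{lem}
\begin{proof}
We recall their argument. Consider
\[ W(\theta)=\prod_{j=0}^{2q-1}G\Bigl(u\,\frac{1-\cos(\theta+\pi j/q)}2\Bigr)^{(-1)^{j+1}}. \]
The product in the lemma is $W(0)$. If $\theta$ is an odd multiple of $\pi/2q$, then the angles $\theta+\pi j/q$ come in opposite pairs, which carry opposite exponents. A cyclic permutation of the product then cancels completely, so $W(\theta)=1$. For $1\leq k<q$ the coefficient of $u^k$ in $W(\theta)$ is a trigonometric polynomial of degree at most $k$ with $2q$ zeros. Hence it vanishes.
\end{proof}

\section{The defect}\label{sect-def}

\begin{defn}
The \emph{defect} of the scheme $\sigma$ at time $t$ is the function
\begin{equation}\label{eq-defect}
\Delta(\xi,\eta)=\sum_{k=1}^n e^{i\xi a_k}\bigl(e^{i\eta b_k}-e^{i\eta b_{k-1}}\bigr)-i\eta\int_0^te^{i(\xi+\eta)s}\,ds
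\qquad(\xi,\eta\in\RR).
\end{equation}
\end{defn}
The clocks trace a staircase path in the $(a,b)$-plane. The defect compares the integral of $i\eta\,e^{i(\xi a+\eta b)}\,db$ along this path with its integral along the diagonal from $(0,0)$ to $(t,t)$.

\begin{prop}\label{prop-det}
There is an absolute constant $\ell_0$ with the following property. Let $\ell\geq\ell_0$, $2\leq\Om\leq\ell$ and $1\leq t\leq e^{4\ell}$. If a scheme with $n$ stages satisfies
\begin{equation}\label{eq-small}
|\Delta(\xi,\eta)|\leq\sqrt t\,e^{-\ell}\qquad\text{for }|\xi|\leq\Om,\ |\eta|\leq1,
\end{equation}
then $n\geq c\,\Om\,t\,\ell/\log\ell$.
\end{prop}

\begin{proof}
We may assume that $n\leq t\ell^2$, since otherwise there is nothing to prove.

\rmrk{The Laplace transform}Let $(x_j,y_j,s_j)$, $1\leq j\leq2n$, run through the triples
\[ (a_k,\;b_k-a_k,\;1)\quad\text{and}\quad(a_k,\;b_{k-1}-a_k,\;-1)\qquad(1\leq k\leq n). \]
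Then
\[ \Delta(\xi-\eta,\eta)=\sum_js_j\,e^{i\xi x_j+i\eta y_j}-i\eta\int_0^te^{i\xi s}\,ds . \]
For $r>0$ this gives
\begin{equation}\label{eq-lap}
\frac{ir^2}t\int_0^\infty e^{-r\eta}\,\Delta(\xi-\eta,\eta)\,d\eta
=\frac1t\int_0^te^{i\xi s}\,ds+\frac{ir}t\sum_js_j\,\frac r{r-iy_j}\,e^{i\xi x_j}.
\end{equation}
Let $|\xi|\leq\Om-1$. We estimate the left hand side by \eqref{eq-small} for $\eta\leq1$, and by the trivial bound $|\Delta|\leq2n+t\eta$ for $\eta>1$. This shows that \eqref{eq-lap} has absolute value at most
\begin{equation}\label{eq-entry}
\mu(r):=\frac r{\sqrt t}\,e^{-\ell}+(2\ell^2r+r+1)\,e^{-r}.
\end{equation}

\rmrk{A Toeplitz matrix}Put $D=\lfloor(\Om-1)t/2\pi\rfloor+1$, so that $\Om t/4\pi\leq D\leq\Om t$. Define column vectors and a $D\times D$ matrix by
\[ v_j=\bigl(e^{2\pi ilx_j/t}\bigr)_{0\leq l<D},\qquad
T(r)=I+\frac{ir}t\sum_js_j\,\frac r{r-iy_j}\,v_jv_j^* . \]
The entry of $T(r)$ in position $(l,l')$ is \eqref{eq-lap} at $\xi=2\pi(l-l')/t$. So all entries are bounded by $\mu(r)$.

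The positive semidefinite matrix $\sum_jv_jv_j^*$ has trace $2nD$. Hence fewer than $D/2$ of its eigenvalues exceed $4n$. The eigenvectors for the other eigenvalues span a space $V$ of dimension $d\geq D/2$ on which
\begin{equation}\label{eq-V}
\sum_j|v_j^*h|^2\leq4n\,\|h\|^2\qquad(h\in V).
\end{equation}
Let $T_V(r)$ be the orthogonal compression of $T(r)$ to $V$.

\rmrk{Small $r$}The $y_j$ are real, so $|r/(r-iy_j)|\leq1$. By \eqref{eq-V} and the Cauchy--Schwarz inequality, $\|T_V(r)-I\|\leq4nr/t$. At $r_0=1/(8\ell^2)$ this is at most $\frac12$, and therefore
\begin{equation}\label{eq-low}
|\det T_V(r_0)|\geq2^{-d}.
\end{equation}

\rmrk{Large $r$}The Hilbert--Schmidt norm of $T_V(r)$ is at most $D\mu(r)$. The inequality of the arithmetic and geometric means, applied to the squares of the singular values, gives
\[ |\det T_V(r)|^{1/d}\leq D\mu(r)/\sqrt d\leq\sqrt{2\ell t}\;\mu(r). \]
For $3\ell\leq r\leq6\ell$ the right hand side is $\oh(\ell^4e^{-\ell})$, because $\sqrt t\leq e^{2\ell}$. If $\ell_0$ is large enough we obtain
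\begin{equation}\label{eq-up}
|\det T_V(r)|\leq2^{-d}e^{-d\ell/2}\qquad(3\ell\leq r\leq6\ell).
\end{equation}

\rmrk{Comparison}If the matrices $R_j$ have rank at most one, then $\det(I+\sum_jc_jR_j)$ is a polynomial of degree at most one in each $c_j$. In our case $c_j=is_jr^2/\bigl(t(r-iy_j)\bigr)$. It follows that
\[ p(r)=\det T_V(r)\;\prod_{j=1}^{2n}(r-iy_j) \]
is a polynomial in $r$ of degree at most $4n$. The affine map that sends $[3\ell,6\ell]$ to $[-1,1]$ sends $r_0$ into $[-3,-1]$. So \eqref{eq-bern} yields $|p(r_0)|\leq6^{4n}\max_{[3\ell,6\ell]}|p|$. For $r$ in this interval and any real $y$ we have
\[ \frac{|r-iy|}{|r_0-iy|}\leq\frac r{r_0}\leq48\,\ell^3 . \]
With \eqref{eq-low} and \eqref{eq-up} we arrive at
\[ e^{d\ell/2}\leq6^{4n}\,(48\,\ell^3)^{2n}=(12\,\ell)^{6n}. \]
Since $d\geq\Om t/8\pi$, the proposition follows.
\end{proof}

\rmrk{Remark}The positions $x_j$ and $y_j$ have dropped out of all estimates. This is why no bound on the coefficients of the scheme is needed.

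\section{From Hamiltonians to the defect}\label{sect-test}

To apply Proposition~\ref{prop-det} with a large $\Om$, we need a Hamiltonian in which the flip of one qubit can change the energy by a large amount. We use a quantum East model; compare \cite{HLG}.

\rmrk{The East model}We work with the qubits $0,1,\ldots,M$. Let $P_k^1,P_k^2,P_k^3$ be the Pauli matrices of qubit $k$. So $P_k^1$ flips this qubit. Let $\Pi_k$ be the projection on its state $|1\rangle$. Put
\[ H_M=\sum_{k=1}^M\Pi_k+\sum_{k=2}^M\Pi_{k-1}P_k^1 . \]
For real $x$ with $|x|\leq\frac12$, the operator $xH_M$ is a chain Hamiltonian. For $M=1$ it is a layer. By $u_k$ we denote the basis vector in which only qubit $k$ is in the state~$|1\rangle$.

\begin{lem}\label{lem-east}
The operator $H_M$ has a real unit eigenvector $w$, with eigenvalue $\lambda\geq M$, such that $\Pi_0w=0$ and $\langle w,u_1\rangle\geq(4M)^{-2M}$.
\end{lem}
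\begin{proof}
The $2^{M-1}$ basis vectors with $\Pi_0=0$ and $\Pi_1=1$ span an invariant subspace. On it $H_M$ is a symmetric matrix with non-negative entries. So its largest eigenvalue $\lambda$ has a unit eigenvector $w$ with non-negative entries. One diagonal entry equals $M$, and the row sums are at most $2M$. Hence $M\leq\lambda\leq2M$.

Call it a move to flip a qubit $k\geq2$ whose left neighbour is in the state $|1\rangle$. If two basis vectors differ by a move, the eigenvalue equation shows that the corresponding entries of $w$ differ by a factor at most $\lambda$. Every basis vector of the subspace is reached from $u_1$ in at most $2M$ moves: switch on the qubits $2,\ldots,M$ from left to right, and then switch off the unwanted ones from right to left. Some entry of $w$ is at least $2^{-M/2}$. Therefore $\langle w,u_1\rangle\geq2^{-M/2}(2M)^{-2M}$.
\end{proof}

\begin{prop}\label{prop-test}
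Let $1\leq M<N$, $t\geq1$ and $0<\e\leq1$. Suppose that a scheme with $n$ stages satisfies \eqref{eq-intro} for all chain Hamiltonians $A$ and all layers $B$ on $N$ qubits. Then
\begin{equation}\label{eq-test}
|\Delta(\xi,\eta)|\leq C\,(n+t)\,(4M)^{2M}\,(M\e/N)^{7/8}\qquad\text{for }|\xi|\leq M/2,\ |\eta|\leq1 .
\end{equation}
For $M=1$ it suffices to assume \eqref{eq-intro} when both $A$ and $B$ are layers.
\end{prop}

\begin{proof}
Fix $\xi$ and $\eta$, and take $w$ and $\lambda$ from Lemma~\ref{lem-east}. On the qubits $0$ and $1$ put $J=|01\rangle\langle10|-|10\rangle\langle01|$. So $J^*=-J$, $\|J\|=1$ and $Ju_0=u_1$. We use the Hamiltonians
\[ A=\frac\xi\lambda\,H_M,\qquad B_\psi=-\eta\;e^{\psi J}\,\Pi_0\,e^{-\psi J}\qquad(\psi\in\RR) \]
on $M+1$ qubits, and we write
\[ U(\psi)=U_\sigma(A,B_\psi),\qquad V(\psi)=e^{-it(A+B_\psi)},\qquad E(\psi)=U(\psi)-V(\psi). \]

\rmrk{Disjoint copies}The chain of length $N$ has room for $m=\lfloor N/(M+1)\rfloor\geq N/4M$ copies of this system. With $W=V(\psi)^{-1}U(\psi)$, the hypothesis gives $\|W^{\otimes m}-I\|\leq\e$.

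Both $A$ and $B_\psi$ annihilate $|0\cdots0\rangle$, so $W$ has the eigenvalue $1$. If $e^{i\theta}$, $|\theta|\leq\pi$, is any eigenvalue of $W$, then $e^{ij\theta}$ is an eigenvalue of $W^{\otimes m}$ for $1\leq j\leq m$. As $\e\leq1$, each $j\theta$ lies within $\pi/3$ of $2\pi\ZZ$. By induction on $j$ we get $|j\theta|\leq\pi/3$. So $m|\theta|\leq2|e^{im\theta}-1|\leq2\e$, and
\begin{equation}\label{eq-block}
\|E(\psi)\|\leq\gamma:=8M\e/N\qquad(\psi\in\RR).
\end{equation}

\rmrk{A bound for the derivative}The function $E$ is entire. Put $h=1/(n+t)\leq\frac12$ and let $|\im\psi|\leq h$. We have
\begin{equation}\label{eq-conj}
e^{-i\beta B_\psi}=e^{\psi J}\,e^{i\beta\eta\Pi_0}\,e^{-\psi J}.
\end{equation}
Hence $\|U(\psi)\|\leq e^{2nh}\leq e^2$, whatever the coefficients are. Further $\|B_\psi-B_{\mathrm{Re}\,\psi}\|\leq e^{2h}-1\leq4h$, so $\|V(\psi)\|\leq e^{4ht}\leq e^4$. The three lines theorem and \eqref{eq-block} give $\|E(\psi)\|\leq C\gamma^{7/8}$ for $|\im\psi|\leq h/8$. By Cauchy's estimate,
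\begin{equation}\label{eq-der}
\|E'(0)\|\leq C\,(n+t)\,\gamma^{7/8}.
\end{equation}

\rmrk{Computation of the derivative}The vectors $u_0$ and $w$ are common eigenvectors of $A$ and $B_0$:
\[ Au_0=0,\qquad B_0u_0=-\eta\,u_0,\qquad Aw=\xi w,\qquad B_0w=0 . \]
Put $\kappa=\langle w,u_1\rangle$. The derivative of \eqref{eq-conj} at $\psi=0$ sends $u_0$ to $(e^{i\beta\eta}-1)u_1$. The derivative of $B_\psi$ at $\psi=0$ sends $u_0$ to $-\eta\,u_1$. The product rule and Duhamel's formula give
\begin{align*}
\langle w,U'(0)u_0\rangle&=\kappa\,e^{-i\xi a_n}\sum_{k=1}^ne^{i\xi a_k}\bigl(e^{i\eta b_k}-e^{i\eta b_{k-1}}\bigr),\\
\langle w,V'(0)u_0\rangle&=\kappa\,e^{-i\xi t}\;i\eta\int_0^te^{i(\xi+\eta)s}\,ds .
\end{align*}
Applying \eqref{eq-block} with $\psi=0$ to the vector $w$, we find $|e^{-i\xi a_n}-e^{-i\xi t}|\leq\gamma$. Thus
\[ |\Delta(\xi,\eta)|\leq\kappa^{-1}\|E'(0)\|+t\gamma . \]
Now \eqref{eq-test} follows from \eqref{eq-der} and Lemma~\ref{lem-east}.
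\end{proof}

\subsection{Layers}
Pairs of layers give control of the defect for $|\xi|\leq\frac12$. If the clock of $A$ is bounded, this control can be extrapolated.

\begin{prop}\label{prop-layer}
Let $N\geq2$ and $0<\e\leq1$, and suppose that $K=\log(N/\e)$ is sufficiently large. Let $1\leq\Lambda\leq K/(\log K)^2$. If a scheme satisfies \eqref{eq-intro} with $t=1$ for all layers $A$ and $B$, and if $|a_k|\leq\Lambda$ for all $k$, then
\[ n\geq c\,\frac{K^2}{\Lambda\,(\log K)^3}. \]
\end{prop}
\begin{proof}
We may assume that $n\leq K^2$. Fix $|\eta|\leq1$. Proposition~\ref{prop-test} with $M=1$ gives $|\Delta(\xi,\eta)|\leq e^{-K/2}$ for $|\xi|\leq\frac12$. Put
\[ g=\lfloor K/(8\log K)\rfloor,\qquad\Om=g/(2e^2\Lambda). \]
Let $p(\xi)$ be the Taylor polynomial of $\Delta(\xi,\eta)$ at $\xi=0$ of degree $g-1$. The derivative of order $g$ is bounded by $3n\Lambda^g$, so
\[ |\Delta(\xi,\eta)-p(\xi)|\leq3n\,(e\Lambda|\xi|/g)^g\qquad(\xi\in\RR). \]
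We apply \eqref{eq-bern} to $p$ on the interval $[-\frac12,\frac12]$. For $|\xi|\leq\Om$ this leads to
\[ |\Delta(\xi,\eta)|\leq(4\Om)^g\Bigl(e^{-K/2}+3n\Bigl(\frac{e\Lambda}{2g}\Bigr)^g\Bigr)+3n\Bigl(\frac{e\Lambda\Om}g\Bigr)^g
\leq e^{-3K/8}+6K^2e^{-g}. \]
For large $K$ this is at most $e^{-g/2}$, and $2\leq\Om\leq g/2$. Proposition~\ref{prop-det} with $\ell=g/2$ completes the proof.
\end{proof}

\section{Modified equations and the polygon product}\label{sect-mod}

The construction in this section is that of Murota, Dai and Koczor \cite{MDK}. They place Strang steps at equal distances $\dt$ in an auxiliary time, so that $\dt$ can vary continuously, and then apply Lemma~\ref{lem-poly}. For the auxiliary time we use a double exponential substitution, as Takahasi and Mori \cite{TM} do for quadrature. The analysis rests on the exponentially accurate interpolation of a near-identity map by a flow, due to Neishtadt \cite{Ne} and to Benettin and Giorgilli \cite{BG}. We prove the version that we need by finite differences, an idea taken from Gelfreich and Vieiro \cite{GV}.

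\rmrk{Notation}We work in a finite-dimensional complex normed space with a base point $z_0$. By $\BB_r$ we denote the open ball of radius $r$ around $z_0$. No constant depends on the space.

\begin{prop}\label{prop-constr}
There is an absolute constant $\tau_0>0$ such that for each $0<\tau\leq\tau_0$ and each integer $q\geq2$ there is a scheme $\sigma$ with the following properties.
\begin{enumerate}
\item[(i)] It has $\oh\bigl(q^2(\log q)^2\bigr)$ stages. Its clocks stay in $[0,\tau]$ and end at $\tau$.
\item[(ii)] If $A$ and $B$ are holomorphic vector fields on $\BB_1$ of norm at most $1$, then $\Psi_\sigma(z_0)$ is defined, and
$\|\Psi_\sigma(z_0)-\varphi_\tau^{A+B}(z_0)\|\leq e^{-q}$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $\tau_0$ so small that each of the finitely many quantities $C\tau$ below is less than $\frac1{16}$.

\rmrk{The auxiliary time}The function
\[ f(x)=\tfrac\tau2\,\bigl(1+\tanh(\sinh x)\bigr) \]
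is holomorphic for $|\im x|<\pi/2$, and increases from $0$ to $\tau$ on $\RR$. There is a function $m(x)=C\tau\exp(-ce^{|x|})$ such that
\begin{equation}\label{eq-m}
|f'(x')|\leq m(x)\qquad\text{for }x\in\RR,\ x'\in\CC,\ |x'-x|\leq1 .
\end{equation}
The supremum of $m$, its integral, and its Riemann sums of mesh at most $1$ are all bounded by $C\tau$.

The Strang step $S_h=\varphi^A_{h/2}\circ\varphi^B_h\circ\varphi^A_{h/2}$ is holomorphic in $h$ and $z$. It moves points by at most $2|h|$, and $S_{-h}=S_h^{-1}$. Put
\[ \Phi_\dt(x,z)=\bigl(x+\dt,\;S_{f(x+\dt)-f(x)}(z)\bigr). \]
Then $\Phi_0$ is the identity, and $\Phi_{-\dt}=\Phi_\dt^{-1}$.

\rmrk{The formal logarithm}Let $R_\dt$ be the operator of composition with $\Phi_\dt$, expanded as a formal power series in $\dt$. It is an algebra automorphism that is the identity modulo $\dt$, and $R_{-\dt}=R_\dt^{-1}$. So its logarithm is a derivation, and is odd in $\dt$:
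\begin{equation}\label{eq-log}
\log R_\dt=\sum_{k\geq1}\frac{(-1)^{k-1}}k\,(R_\dt-1)^k=\dt\,\Bigl(\partial_x+\sum_{j\geq0}\dt^j\,Y_j(x,z)\,\partial_z\Bigr).
\end{equation}
Here $Y_0=f'(x)(A+B)$, and $Y_j=0$ for odd $j$. We claim that
\begin{equation}\label{eq-Yj}
\|Y_j(x',z)\|\leq m(x)\,\bigl(8(j+1)\bigr)^{j+1}\qquad\text{for }x\in\RR,\ |x'-x|\leq\tfrac12,\ z\in\BB_{3/4}.
\end{equation}

Put $r=1/(2j+2)$ and let $|\dt|\leq r$. By \eqref{eq-m} the first $j+1$ iterates of $\Phi_\dt$ are defined at $(x',z)$, and their second components lie within $m(x)$ of $z$. Apply $(R_\dt-1)^k$, with $1\leq k\leq j+1$, to the coordinate function $z$. The result is holomorphic in $\dt$, is bounded by $2^km(x)$, and vanishes to order $k$ at $\dt=0$. By Schwarz's lemma it is at most $2^{-k}m(x)$ for $|\dt|\leq r/4$. So on this disk the sum of the first $j+1$ terms of the logarithm, applied to $z$, is bounded by $m(x)$. The coefficient of $\dt^{j+1}$ in this sum is $Y_j$, and Cauchy's estimate gives \eqref{eq-Yj}.

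\rmrk{The modified flow}Let $\nu=3q+\nu_0$, with an absolute integer $\nu_0\geq0$ to be chosen at the end. Put
\[ Y^\dt=\sum_{j<\nu}\dt^jY_j,\qquad\rho=\frac1{16\nu}. \]
For $|\dt|\leq\rho$ and $j<\nu$ we have $8(j+1)|\dt|\leq\frac12$. Hence, on the domain in \eqref{eq-Yj},
\[ \|Y^\dt\|\leq C\,m(x),\qquad\|Y^\dt-Y_0\|\leq C\,|\dt|\,m(x). \]
By Cauchy's estimate, $Y^\dt$ has Lipschitz constant at most $Cm(x)$ in $z\in\BB_{1/2}$.

Consider the equation $dz/dx=Y^\dt(x,z)$. Its flow between any two points of $[-\infty,\infty]$ is defined on $\BB_{3/8}$, moves points by at most $C\tau$, and has Lipschitz constant at most~$2$. Let $F_\dt$ be the flow from $-\infty$ to $\infty$, and $F_\dt^{-1}$ the flow back. Both are holomorphic and even in $\dt$. With Gronwall's inequality we find, on $\BB_{3/8}$,
\begin{equation}\label{eq-F}
F_0=\varphi_\tau^{A+B},\qquad\|F_\dt^{\pm1}-F_0^{\pm1}\|\leq C\tau\,|\dt|\qquad(|\dt|\leq\rho).
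\end{equation}

\rmrk{One pass}Let $x\in\RR$ and $z\in\BB_{1/2}$. We compare $S_{f(x+\dt)-f(x)}(z)$ with the image of $z$ under the flow of $Y^\dt$ along the segment from $x$ to $x+\dt$. Both are holomorphic in $|\dt|\leq\rho$ and lie within $C\rho\,m(x)$ of $z$. By \eqref{eq-log} their Taylor series agree modulo $\dt^{\nu+1}$. So by Schwarz's lemma they differ by at most
\begin{equation}\label{eq-local}
C\,|\dt|\,m(x)\,e^{-\nu}\qquad\text{for }|\dt|\leq\dt_*:=\rho/e .
\end{equation}

Choose $L=\oh(\log\nu)$ such that $\int_{|x|\geq L}m(x)\,dx\leq e^{-\nu}$. For real $0<\dt\leq\dt_*$ put $k_0=\lceil L/\dt\rceil$. Let $Q_\dt$ be the composition of the $2k_0+2$ Strang steps between the consecutive times
\[ 0<f(-k_0\dt)<f\bigl((1-k_0)\dt\bigr)<\cdots<f(k_0\dt)<\tau . \]
The first and the last step move points by $\oh(e^{-\nu})$, and so do the corresponding pieces of the flow. For the other steps we have \eqref{eq-local}. The remaining flow enlarges each of these errors by a factor at most $2$. The same argument applies to the reversed pass, because $Y^{-\dt}=Y^\dt$. We obtain
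\begin{equation}\label{eq-Q}
\|Q_\dt^{\pm1}-F_\dt^{\pm1}\|\leq C\,e^{-\nu}\qquad\text{on }\BB_{1/4}.
\end{equation}

\rmrk{The polygon}For complex $|\dt|\leq\rho$ put $\dt_j=\dt\sin(\pi j/2q)$ and
\[ Z(\dt)=F_{\dt_{2q-1}}\circ F_{\dt_{2q-2}}^{-1}\circ\cdots\circ F_{\dt_2}^{-1}\circ F_{\dt_1}(z_0). \]
By \eqref{eq-F}, each pair $F_{\dt_{j+1}}^{-1}\circ F_{\dt_j}$ moves points of $\BB_{1/4}$ by at most $C\tau\rho$. Since $q\rho\leq1$, all intermediate points lie in $\BB_{1/8}$. So $Z$ is well defined and holomorphic.

Write $G(\dt^2)=F_0^{-1}\circ F_\dt$. Then
\[ Z(\dt)=F_0\circ G(\dt_{2q-1}^2)\circ G(\dt_{2q-2}^2)^{-1}\circ\cdots\circ G(\dt_1^2)(z_0). \]
Composition with $G(u)$ is a formal power series in $u$, with constant term $1$, whose coefficients are differential operators. Lemma~\ref{lem-poly} shows that $Z(\dt)-F_0(z_0)$ vanishes to order $2q$ at $\dt=0$. It is bounded by $\frac14$, and hence
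\[ \|Z(\dt_*)-\varphi_\tau^{A+B}(z_0)\|\leq\tfrac14\,e^{-2q}. \]

\rmrk{The scheme}We define $\sigma$ by taking $\dt=\dt_*$ and replacing each $F_{\dt_j}^{\pm1}$ in $Z(\dt_*)$ by $Q_{\dt_j}^{\pm1}$. By \eqref{eq-Q} and the Lipschitz bound, the point reached after $j$ passes changes by at most $C\,2^je^{-\nu}$, provided that the earlier points stay in $\BB_{1/4}$. For a suitable $\nu_0$ this is at most $\frac18e^{-q}$ for all $j<2q$. So the points do stay in $\BB_{1/4}$, by induction, and (ii) follows.

During each pass both clocks run from $0$ to $\tau$ or back, and the number of passes is odd. The number of stages is at most
\[ C\sum_{j=1}^{2q-1}\Bigl(1+\frac L{\dt_*\sin(\pi j/2q)}\Bigr)=\oh(L\,\nu\,q\log q)=\oh\bigl(q^2(\log q)^2\bigr). \]
This proves (i).
\end{proof}

\section{The least number of stages}\label{sect-main}

We now combine the preceding sections.

\begin{thm}\label{thm-main}
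There are absolute constants $c,C,K_0>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Let $0<\e\leq1$ and $K=\log(N/\e)$. If $N\geq K\geq K_0$ and $1\leq t\leq N/\e$, then
\[ c\,\frac{t\,K^2}{(\log K)^2}\;\leq\;\nch(N,t,\e)\;\leq\;C\,t\,K^2(\log K)^2 . \]
\item[(ii)] Let $K=\log(1/\e)$. If $K\geq K_0$ and $1\leq t\leq K$, then
\[ c\,\frac{t\,K^2}{\log K}\;\leq\;\nan(t,\e)\;\leq\;C\,t\,K^2(\log K)^2 . \]
\end{enumerate}
\end{thm}

\begin{proof}
We treat the four inequalities in turn.

\rmrk{Chains, lower bound}Consider a scheme that satisfies \eqref{eq-intro} for all chain Hamiltonians. We may assume that $n\leq tK^2$. Take $M=\lfloor K/(20\log K)\rfloor$. Then $M<N$ and $(4M)^{2M}\leq e^{K/10}$. Since $\sqrt t\leq e^{K/2}$, Proposition~\ref{prop-test} gives
\[ \frac{|\Delta(\xi,\eta)|}{\sqrt t}\leq C\,K^3\,e^{K/2+K/10-7K/8}\leq e^{-K/4}\qquad(|\xi|\leq M/2,\ |\eta|\leq1) \]
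for large $K$. We apply Proposition~\ref{prop-det} with $\ell=K/4$ and $\Om=M/2$, and get $n\geq c\,tK^2/(\log K)^2$.

\rmrk{Vector fields, lower bound}Put $\Om=K/4$ and $\kappa=e^{-\Om-1}$. For $|\xi|\leq\Om$ and $|\eta|\leq1$ the vector fields
\[ A=\partial_1,\qquad B=\partial_2+\kappa\cos(\xi x_1+\eta x_2)\,\partial_3+\kappa\sin(\xi x_1+\eta x_2)\,\partial_4 \]
on $\RR^4$ are admissible. At the points $\Psi_\sigma(0)$ and $\varphi_t^{A+B}(0)$, the function $x_3+ix_4$ has the values
\[ \kappa\sum_{k=1}^n\int_{b_{k-1}}^{b_k}e^{i(\xi a_k+\eta b)}\,db\qquad\text{and}\qquad\kappa\int_0^te^{i(\xi+\eta)s}\,ds . \]
So \eqref{eq-an} implies $|\Delta(\xi,\eta)|\leq2\e/\kappa\leq e^{-K/2}$. Proposition~\ref{prop-det} with $\ell=K/2$ gives $n\geq c\,tK^2/\log K$.

\rmrk{Vector fields, upper bound}Put $r=\lceil t/\tau_0\rceil$, and repeat $r$ times the scheme of Proposition~\ref{prop-constr} for $\tau=t/r$. The unit ball around any real point lies in the tube, so each repetition has local error at most $e^{-q}$. By Cauchy's estimate, $A+B$ has Lipschitz constant at most $2$ on $\RR^d$. The total error is therefore at most $r\,e^{2t-q}$. Since $t\leq K$, it is at most $\e$ for some $q=\oh(K)$.

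\rmrk{Chains, the Heisenberg equations}Consider the space of tuples $z=(z_k^\mu)$ of $2^N\times2^N$ matrices, with $1\leq k\leq N$ and $1\leq\mu\leq3$, normed by $\max\|z_k^\mu\|$. For a unitary matrix $U$ put $z(U)=(U^*P_k^\mu U)$. We take $z_0=z(I)$ as the base point.

Let $A$ be a chain Hamiltonian. Then $i[A,P_k^\mu]$ is a linear combination of boundedly many products of at most two Pauli matrices, with bounded coefficients. In this expression we replace each $P_l^{\mu'}$ by $z_l^{\mu'}$. This defines a polynomial vector field $\widehat A$, whose norm on $\BB_1$ is bounded by an absolute constant $C_0$. Conjugation respects products, so
\[ \widehat A\bigl(z(U)\bigr)=\bigl(U^*\,i[A,P_k^\mu]\,U\bigr). \]
Hence the flow of $\widehat A$ at time $s$ sends $z(U)$ to $z(e^{-isA}U)$. The same holds for $\widehat B$ and for $\widehat A+\widehat B$.

We apply Proposition~\ref{prop-constr} to $\widehat A/C_0$ and $\widehat B/C_0$, and rescale the time. For each $\tau\leq\tau_0/C_0$ this gives a scheme $\sigma$, with clocks ending at $\tau$, such that $U=U_\sigma(A,B)$ and $V=e^{-i\tau(A+B)}$ satisfy
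\[ \|U^*P_k^\mu U-V^*P_k^\mu V\|\leq e^{-q} \]
for all $k$ and $\mu$ and all chain Hamiltonians $A$ and $B$.

\rmrk{Chains, upper bound}Put $W=UV^*$ and $\gamma=Ne^{-q}$, and assume that $\gamma\leq\frac14$. We have $\|[W,P_k^\mu]\|\leq e^{-q}$. So $\|PWP-W\|\leq\gamma$ for each of the $4^N$ tensor products $P$ of Pauli and identity matrices. The average of $PWP$ over all $P$ is a scalar. Hence the spectrum of $W$ has diameter at most $2\gamma$.

This also holds for the pairs $(sA,sB)$ with $0\leq s\leq1$. Along this path $\det W=1$, because both clocks end at $\tau$. Choose the arguments $\theta_l(s)$ of the eigenvalues continuously, with $\theta_l(0)=0$. By continuity, $\sum_l\theta_l(s)=0$ and $|\theta_l(s)-\theta_{l'}(s)|\leq4\gamma$. It follows that $\|U-V\|\leq4\gamma$.

Now take $r=\lceil C_0t/\tau_0\rceil$ and $\tau=t/r$, and repeat the scheme $r$ times. All factors are unitary, so the total error is at most $4rNe^{-q}$. This is at most $\e$ for some $q=\oh(\log(Nt/\e))=\oh(K)$, and that choice also ensures $\gamma\leq\frac14$. The number of stages is $\oh\bigl(t\,K^2(\log K)^2\bigr)$.
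\end{proof}

\subsection{Concluding remarks}
(a)\ \ Theorem~\ref{thm-main} determines the powers of $t$ and of $K$. It does not determine the power of $\log K$.

\itm{b}The lower bounds hold for formulas with more than two summands as well, since the other summands may be taken to be zero. As usual, the coefficients may depend on $N$, $t$ and $\e$, but not on the summands. Complex coefficients are not covered.

\itm{c}The schemes of Section~\ref{sect-mod} have their clocks in $[0,t]$. So for $\Lambda=1$ the exponent $2$ in Proposition~\ref{prop-layer} is sharp. That proposition applies already to two qubits, and hence to summands of bounded norm.

\itm{d}In Proposition~\ref{prop-test} the summand $B$ is a layer, but for $M\geq2$ the summand $A$ is not. Under the evolution by a single layer, a local operator has only bounded frequencies, so Lemma~\ref{lem-east} has no analogue for layers. Whether a formula that is required to work only for layers also needs $t\,K^{2-o(1)}$ stages remains open.

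\end{document}
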